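\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\EPin}{\mathrm{EPin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\KK}{\mathrm{K3}}
\DeclareMathOperator{\sign}{sign}

\title{Four-Dimensional Epin Bordism from Rokhlin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

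\begin{abstract}
Anomalies of a $\Z/k^T\times\Z/2^f$ time-reversal symmetry in (2+1)-d, with $4\mid k$, are classified by the dual of the bordism group $\Omega_4^{\EPin[k]}$. Debray-Ye-Yu proved that this group is $\Z/4$ when $k\equiv 4\bmod 8$ and $\Z/2\oplus\Z/2$ when $8\mid k$, and that it is generated by a Klein bottle bundle $\M$ over $S^2$ and the K3 surface. We give a short proof which treats all $k$ at once and yields the group and its generators together. We view $\M$ as a circle bundle over a lens space and deduce the relation $2[\M]=(k/4)[\KK]$ from Rokhlin's theorem. The only bordism groups we take as known are the spin bordism groups of a point in degrees at most four.
\end{abstract}

\maketitle

\section{Introduction}

Time reversal can act on the anyons of a (2+1)-d fermionic topological order with order greater than two. In $\mathrm U(1)_5$ spin Chern-Simons theory, for example, it has order four~\cite{DG21}. In the framework of Freed-Hopkins~\cite{FH21}, the possible anomalies of such a symmetry are the characters of a twisted spin bordism group in dimension four. For the symmetry $\Z/k^T\times\Z/2^f$ with $4\mid k$, this is the \emph{epin$[k]$ bordism group} $\Omega_4^{\EPin[k]}$. One identifies an anomaly by evaluating a partition function, so one needs manifolds generating this group as well as its isomorphism type.

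Botvinnik-Gilkey~\cite{BG97} found that the group has order four, and it was studied further by Barrera-Yanez~\cite{BY99} and by Wan-Wang-Zheng~\cite{WWZ20}, who introduced the name. The remaining extension problem cannot be read off from the $E_\infty$-page of either the Atiyah-Hirzebruch or the Adams spectral sequence. Debray-Ye-Yu~\cite[Appendix A]{DYY23} solved it and found generators, in three stages. For $k\equiv4\bmod 8$ they use a Smith long exact sequence to import the answer from the computation $\Omega_5^\Spin(B\Z/4)\cong\Z/4$ of Bruner-Greenlees~\cite{BG10}. For $8\mid k$ they compare two spectral sequences. Finally, they detect a generator using its cohomology ring and two more Smith sequences, whose terms come from Adams spectral sequence computations in~\cite{BG97,Cam17}.

The purpose of this paper is to replace these three stages by one signature calculation. Its method has a history in $4$-manifold topology. Cappell-Shaneson~\cite{CS76} and Fintushel-Stern~\cite{FS81} detected exotic unorientable $4$-manifolds using the Rokhlin invariant of a hypersurface dual to $w_1$, corrected by a signature term, and closely related invariants appear in the work of Stolz~\cite{Sto88} and Kirby-Taylor~\cite{KT90} on pin\textsuperscript{$+$} bordism. We borrow this idea, but prove everything we need from it. What we add is the observation that the generator of~\cite{DYY23} is a circle bundle over the $3$-skeleton of $B\Z/k$. This locates it in the Atiyah-Hirzebruch filtration and shows that its dual hypersurface is a pair of lens spaces.

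\subsection{Summary of Main Results}
We prove the following theorem. The manifold $\M$ is the Klein bottle bundle over $S^2$ of~\cite{DYY23}; see Definition~\ref{def:M} and Lemma~\ref{lem:same}.

\begin{thm}[{Debray-Ye-Yu~\cite[\S1.1 and Appendix A]{DYY23}}]\label{thm:main}\hfill
\begin{enumerate}
\item For $k\equiv 4\bmod 8$, the group $\Omega_4^{\EPin[k]}$ is cyclic of order $4$ with generator $[\M]$.
\item For $k\equiv 0\bmod 8$, it is $\Z/2\oplus\Z/2$ with basis $[\M]$, $[\KK]$.
\end{enumerate}
\end{thm}

The paper is organized as follows.
\begin{enumerate}
\item In \S\ref{sec:prelim}, we state the three standard results that we use and construct $\M$.
\item In \S\ref{sec:gen}, we show that $[\M]$ and $[\KK]$ generate. This takes one Steenrod square.
\item In \S\ref{sec:rokhlin}, we show that $[\KK]\neq0$ and $2[\M]=(k/4)[\KK]$, which proves the theorem. The number $k$ enters as the signature of a connected sum of $k$ copies of $\CP^2$.
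\end{enumerate}
Theorem~\ref{thm:main} is independent of the bosonization conjectures of~\cite{DYY23}. We do not address those conjectures or the results that rest on them.

\section{Preliminaries: Epin Structures and the Klein Bottle Bundle}\label{sec:prelim}

Throughout, $k$ is a positive multiple of $4$ and $\zeta=e^{2\pi i/k}$. Manifolds are smooth and compact, and a spin structure includes an orientation. We write $nM$ for $n$ disjoint copies of $M$, and $-M$ for the opposite of a spin manifold $M$.

\subsection{Epin Structures and Spin Bordism}
Let $B=S^\infty/(\Z/k)$, where the generator acts by multiplication by $\zeta$. This model of $B\Z/k$ has one cell in each dimension, and its $3$-skeleton is the lens space $L=S^3/(\Z/k)$. Because $4\mid k$,
\begin{equation}
H^*(B;\Z/2)=\Z/2[x,y]/(x^2),\qquad |x|=1,\quad |y|=2,
\end{equation}
where $y$ is the reduction of an integral class. Let $\sigma\to B$ be the real line bundle with $w_1(\sigma)=x$; we use the same letter for its pullbacks. Since $w(\sigma\oplus\sigma)=1+x^2=1$, we can and do fix a spin structure on $\sigma\oplus\sigma\to B$.

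\begin{defn}[\cite{WWZ20,DYY23}]
An \emph{epin$[k]$ structure} on a manifold $M$ consists of a map $M\to B$ and a spin structure on $TM\oplus\sigma$.
\end{defn}

We regard a spin manifold as an epin$[k]$ manifold using the constant map to $B$. By the Pontrjagin-Thom construction, $\Omega_*^{\EPin[k]}$ is the spin bordism of the Thom spectrum $B^{\sigma-1}$. We will use the following facts.

\begin{enumerate}
\item[(F1)] For $q=0,1,2,3,4$, the group $\Omega_q^\Spin$ is $\Z$, $\Z/2$, $\Z/2$, $0$, $\Z$, respectively. The nonbounding circle generates $\Omega_1^\Spin$, and the K3 surface, of signature $-16$, generates $\Omega_4^\Spin$~\cite{Mil63,KT90}. In particular, the signature of a closed spin $4$-manifold is divisible by $16$; this is Rokhlin's theorem.
\item[(F2)] The signature of closed oriented $4$-manifolds vanishes on boundaries and is multiplicative under finite covers, since it equals $p_1/3$. The signature is additive when compact oriented $4$-manifolds are glued along boundary components (Novikov additivity,~\cite[\S7]{AS68}).
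\item[(F3)] In the Atiyah-Hirzebruch spectral sequence $H_p(X;\Omega_q^\Spin)\Rightarrow\Omega_{p+q}^\Spin(X)$ of a spectrum $X$, the differential $d_2\colon E^2_{p,1}\to E^2_{p-2,2}$ is dual to $\Sq^2$, and $d_2\colon E^2_{p,0}\to E^2_{p-2,1}$ is reduction mod $2$ followed by the dual of $\Sq^2$ (Teichner~\cite[\S II]{Tei93}).
\end{enumerate}

\subsection{The Klein Bottle Bundle as a Circle Bundle}
Let the generator of $\Z/k$ act on $S^3\times D^2\subset\C^2\times\C$ by $(v,z)\mapsto(\zeta v,\bar z)$, and put
\begin{equation}
\D=(S^3\times D^2)/(\Z/k),\qquad \M=\partial\D=(S^3\times S^1)/(\Z/k).
\end{equation}
Projection to the first factor, which we call $\pi$, exhibits these as the disc and circle bundles of $\underline\R\oplus\sigma\to L$. We map both to $B$ through $L\subset B$. The circle bundle has two sections $L_\pm=\{z=\pm1\}$.

Let $a=\pi^{-1}(p)\subset\M$ be a fiber. Along $a$, the bundle $T\M\oplus\sigma$ is the sum of $Ta$ and the constant bundle $T_pL\oplus\sigma_p$, so a spin structure on $T\M\oplus\sigma$ induces one on $a$.

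\begin{defn}\label{def:M}
Give $\M$ the map $\pi\colon\M\to L\subset B$ and any spin structure on $T\M\oplus\sigma$ for which $a$ is nonbounding.
\end{defn}

Such spin structures exist. Indeed, $T\D\oplus\sigma\cong\pi^*(TL\oplus\underline\R\oplus\sigma\oplus\sigma)$ is spin, because $L$ is parallelizable. This gives a spin structure on $T\M\oplus\sigma$ for which $a$ bounds a fiber of $\D$. Acting on it by the mod $2$ Poincar\'e dual of $L_+$, which meets $a$ once, makes $a$ nonbounding.

\begin{lem}\label{lem:same}
$\M$ is the epin$[k]$ manifold constructed in~\cite[\S A.2]{DYY23}.
\end{lem}

\begin{proof}
We recall that construction. The Klein bottle $K$ is the quotient of $\C$ by $w\mapsto\bar w+1/2$ and $w\mapsto w+i$, and $\R/\Z$ acts on it by real translations. The manifold is the $K$-bundle over $S^2$ associated to the principal $\R/\Z$-bundle of Euler number $k/2$. Its $\Z/k$-bundle has holonomy $0$ on the loop $[0,i]\subset K$ and $1$ on the loop $[0,1/2]$, and its spin structure is required to be nonbounding on the first loop.

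For a suitable orientation of $S^2$, the principal bundle is $\widetilde L=S^3/\langle\zeta^2\rangle$, with $s\in\R/\Z$ acting by $e^{4\pi is/k}$. The formula
\[
\widetilde L\times_{\R/\Z}K\longrightarrow\M,\qquad [v,\,s+iu]\longmapsto[e^{4\pi is/k}v,\,e^{2\pi iu}]
\]
defines a diffeomorphism over $S^2$. It takes the first loop, with the normal framing given by $\partial_s$ and the base $S^2$, to a fiber $a$ with the framing pulled back from $L$. It takes the second loop to a loop in $L_+$ of holonomy $1$. So the structures correspond.
\end{proof}

\section{Generators: The Atiyah-Hirzebruch Spectral Sequence}\label{sec:gen}

The differentials in this section are standard, and their duals appear in~\cite[\S A.1]{DYY23}. The circle bundle lets us read off the generators from the same calculation.

\begin{prop}\label{prop:gen}
In $\Omega_4^{\EPin[k]}$ we have $2[\KK]=0$, and the quotient by $[\KK]$ is a group of order $2$ generated by $[\M]$.
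\end{prop}

\begin{proof}
By the Thom isomorphism, the spectral sequence of $B^{\sigma-1}$ has
\[
E^2_{p,q}=H_p(B;\Omega_q^\Spin\otimes\Z_\sigma),
\]
where the generator $g$ of $\Z/k$ acts on $\Z_\sigma$ by $-1$. The cellular boundary maps of $S^\infty$ are $g-1$ in odd degrees and $1+g+\dots+g^{k-1}$ in positive even degrees, and on $\Z_\sigma$ they become $-2$ and $0$. Hence $H_p(B;\Z_\sigma)$ vanishes for $p$ odd, while for $p$ even it is $\Z/2$ and reduces isomorphically to $H_p(B;\Z/2)$.

Let $U$ be the mod $2$ Thom class. Since $\Sq^1y=0$ and $w_2(\sigma)=0$, the Cartan formula gives
\[
\Sq^2(Uy)=Uy^2\neq0.
\]
By (F3), both $d_2\colon E^2_{4,0}\to E^2_{2,1}$ and $d_2\colon E^2_{4,1}\to E^2_{2,2}$ are isomorphisms. Also $E^2_{1,3}=0$. So only two terms in total degree $4$ can survive.
\begin{itemize}
\item $E^\infty_{0,4}$ is the image of $\Omega_4^\Spin$, so it is generated by $[\KK]$. It is a quotient of $E^2_{0,4}=\Z/2$.
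\item $E^\infty_{3,1}$ is therefore the quotient of $\Omega_4^{\EPin[k]}$ by $[\KK]$. It is a subgroup of $E^2_{3,1}=E^1_{3,1}=\Omega_1^\Spin$, because the only differential that could hit $E^2_{3,1}$ starts at $E^2_{5,0}=0$.
\end{itemize}
By the construction of the spectral sequence, a $4$-manifold mapping to the $3$-skeleton is represented in $E^1_{3,1}=\Omega_1^\Spin$ by the preimage of a regular value in the $3$-cell. For $\M$, this preimage is the nonbounding circle $a$. Thus $E^\infty_{3,1}=\Z/2$, generated by $[\M]$.
\end{proof}

\begin{rem}
The surviving bidegrees $(0,4)$ and $(3,1)$ agree with those in~\cite[Appendix C]{DYY23}. In~\cite[\S A.1]{DYY23} the second is listed as $(2,2)$, but that term is removed by the differential above.
\end{rem}

\section{Relations: Rokhlin's Theorem Solves the Extension Problem}\label{sec:rokhlin}

\subsection{The Hypersurface Dual to \texorpdfstring{$w_1$}{w1}}
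Let $W$ be an epin$[k]$ manifold, and let $h$ be a section of $\sigma\to W$ such that $h$ and $h|_{\partial W}$ are transverse to zero. Then $dh$ identifies the normal bundle of $V=h^{-1}(0)$ with $\sigma$, so
\begin{equation}\label{eq:zero}
(TW\oplus\sigma)|_V\cong TV\oplus(\sigma\oplus\sigma).
\end{equation}
Our fixed spin structure on $\sigma\oplus\sigma$ therefore makes $V$ a spin manifold. This construction commutes with taking boundaries. Changing the spin structure on $TW\oplus\sigma$ by $A\in H^1(W;\Z/2)$ changes the one on $V$ by $A|_V$.

The function $\operatorname{Im}z$ changes sign under the generator of $\Z/k$, so it is a section of $\sigma$ over $\D$ and over $\M$. Its zero set in $\D$ is $L\times[-1,1]$. Its zero set in $\M$ is
\[
Y=L_+\sqcup L_-,
\]
to which we give the spin structure induced by Definition~\ref{def:M}.

\begin{lem}\label{lem:Q}
$Y$ is the boundary of a spin $4$-manifold $Q$ of signature $\pm k$.
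\end{lem}

\begin{proof}
Orient $L$. Since $H^1(L;\Z/2)=\Z/2$, there are two compatible spin structures $\mathfrak s_0$ and $\mathfrak s_1$. Put
\[
Y_0=(L,\mathfrak s_0)\sqcup-(L,\mathfrak s_1),
\]
and note that exchanging $\mathfrak s_0$ and $\mathfrak s_1$ replaces $Y_0$ by $-Y_0$. We show that $Y\cong\pm Y_0$, and then that one of $\pm Y_0$ bounds a spin manifold of signature $k$.

Choose a spin structure on $T\D\oplus\sigma$ inducing the given orientation of $T\M\oplus\sigma$. For this structure, $L_+\sqcup L_-$ is the spin boundary of $L\times[-1,1]$, so it has the form $(L,\mathfrak s_j)\sqcup-(L,\mathfrak s_j)$. The structure of Definition~\ref{def:M} differs from this one by a class $A\in H^1(\M;\Z/2)$ with $A(a)=1$. Fix $v\in S^3$ and consider the rectangle
\[
[0,2\pi/k]\times[0,\pi]\longrightarrow\M,\qquad(t,\theta)\longmapsto[e^{it}v,e^{i\theta}].
\]
Its sides $\theta=0$ and $\theta=\pi$ are loops $b_\pm$ generating $\pi_1(L_\pm)$. Its other two sides are the two halves of a fiber, because $[\zeta v,e^{i\theta}]=[v,e^{-i\theta}]$. Hence $A(b_+)+A(b_-)=A(a)=1$. So $A$ changes the spin structure on exactly one of $L_\pm$, and $Y\cong\pm Y_0$.

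Now let $X$ be the connected sum of $k$ copies of $\CP^2$, and let $S\subset X$ be the sphere obtained as the connected sum of one line from each copy. Then $S\cdot S=k$, and $S$ is Poincar\'e dual to $w_2(X)\ne0$. A closed tubular neighborhood $E$ of $S$ is the disc bundle of Euler number $k$ over $S^2$, so $\partial E$ is diffeomorphic to $L$. The manifold $E$ is spin because $k$ is even, and $C=X\setminus\operatorname{int}E$ is spin because $S$ is dual to $w_2(X)$. Choose spin structures on $E$ and $C$ compatible with the orientation of $X$. They disagree along $L$, since $X$ is not spin. Therefore $\partial(E\sqcup C)\cong\pm Y_0$. By Novikov additivity, $\sign(E\sqcup C)=\sign X=k$. Take $Q=\pm(E\sqcup C)$.
\end{proof}

\begin{rem}
The last paragraph recovers the known fact that the two Rokhlin invariants of $L$ differ by $\pm k$ modulo $16$. It is a special case of the calculus of characteristic sublinks~\cite{Kap79},~\cite[\S5.7]{GS99}.
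\end{rem}

\subsection{A Signature Congruence}

\begin{prop}\label{prop:cong}
Let $n\geq0$ and let $N$ be a closed spin $4$-manifold. If $n[\M]+[N]=0$ in $\Omega_4^{\EPin[k]}$, then
\[
\sign N\equiv\pm2nk\pmod{32}.
\]
\end{prop}

\begin{proof}
Let $W$ be an epin$[k]$ manifold with $\partial W=n\M\sqcup N$. Take the section of $\sigma$ which is $\operatorname{Im}z$ on each copy of $\M$ and $1$ on $N$, and extend it to a section $h$ over $W$ transverse to zero. Its zero set $V$ is a spin $4$-manifold with $\partial V=nY$. Rokhlin's theorem for the closed spin manifold $V\cup n(-Q)$, together with Novikov additivity and Lemma~\ref{lem:Q}, gives
\begin{equation}\label{eq:one}
\sign V\equiv n\sign Q=\pm nk\pmod{16}.
\end{equation}

Next we cut $W$ open along $V$. Let $\widetilde W\to W$ be the double cover given by the unit vectors in $\sigma$. On it $\sigma$ is trivialized, so $\widetilde W$ is oriented and $h$ becomes a real function. The deck transformation reverses both the orientation of $\widetilde W$ and the sign of $h$. Over each copy of $\M$ the cover is $\widetilde L\times S^1$, where $\widetilde L=S^3/\langle\zeta^2\rangle$. After rounding corners, $\{h\geq0\}\subset\widetilde W$ is therefore an oriented $5$-manifold with boundary
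\[
N\sqcup Z,\qquad Z=\widetilde V\cup n(\widetilde L\times I),
\]
where $\widetilde V$ is the preimage of $V$ and $I\subset S^1$ is the upper semicircle.

The double covers $\widetilde V\to V$ and $\widetilde L\times I\to L\times I$ agree on $\widetilde L\times\{\pm1\}$, so they define a double cover of closed manifolds
\[
Z\longrightarrow\widehat V=V\cup n(L\times I).
\]
Its deck transformation preserves the orientation of $Z$. On $\widetilde V$ this is because the orientation of $\widetilde W$ and the normal direction $dh$ are both reversed, and on $\widetilde L\times I$ it is because the map is multiplication by $\zeta$ on the first factor. Thus $\widehat V$ is oriented. On $V$ this orientation agrees with the one from~\eqref{eq:zero}, up to a universal sign, since both are determined by $dh$ and the orientation of $TW\oplus\sigma$. The cylinders $L\times I$ have signature zero, so (F2) gives
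\begin{equation}\label{eq:two}
\sign N=-\sign Z=-2\sign\widehat V=\pm2\sign V.
\end{equation}
The proposition follows from~\eqref{eq:one} and~\eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sign\KK=-16$, Proposition~\ref{prop:cong} with $n=0$ shows that $[\KK]\neq0$. By Proposition~\ref{prop:gen}, the group has order four, it is generated by $[\M]$ and $[\KK]$, and $2[\M]+\varepsilon[\KK]=0$ for some $\varepsilon\in\{0,1\}$. Proposition~\ref{prop:cong} with $n=2$ gives $16\varepsilon\equiv\pm4k\pmod{32}$, so $\varepsilon\equiv k/4\pmod 2$. That is,
\begin{equation}\label{eq:relation}
2[\M]=\frac k4\,[\KK].
\end{equation}
If $k\equiv4\bmod8$, then $[\M]$ has order four. If $8\mid k$, then $[\M]$ and $[\KK]$ both have order two and form a basis.
\end{proof}

\begin{rem}
The nonvanishing of $[\KK]$ goes back to Kreck~\cite{Kre84}. See Kasprowski-Powell~\cite{KP25} for this question with general fundamental groups and twists.
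\end{rem}

\section{Conclusion and Discussion}

Both halves of the proof come from the circle bundle $\M\to L$. Its fiber shows that $[\M]$ is nonzero modulo $[\KK]$, and its two sections determine $2[\M]$. We close with two consequences for $k\equiv4\bmod8$, neither of which was used above.

\begin{enumerate}
\item The spin structure on $\sigma\oplus\sigma$ turns an epin$[k]$ structure on $M$ into a spin structure on $TM\oplus3\sigma$, and hence into a pin\textsuperscript{$+$} structure. The K3 surface represents $8$ in $\Omega_4^{\Pin^+}\cong\Z/16$~\cite[Theorem 5.2 and Lemma 5.3]{KT90}, so by~\eqref{eq:relation} $\M$ represents $\pm4$. This recovers a statement of~\cite[\S A.1]{DYY23}. Dually, for a suitable choice of generator, pulling back a pin\textsuperscript{$+$} anomaly is reduction from $\Z/16$ to $\Z/4$.

\item If we retain only the map to $B$ and the orientation of $T\M\oplus\sigma$, then $\M$ bounds $\D$. Hence the map from $\Omega_4^{\EPin[k]}$ to the corresponding twisted oriented bordism group is zero. Dually, every bosonic $\Z/k^T$ anomaly in (2+1)-d becomes trivial when it is regarded as a $\Z/k^T\times\Z/2^f$ anomaly.
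\end{enumerate}

\end{document}
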